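\documentclass{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{question}{Question}
\newtheorem*{remexa}{Remarks and examples}

\newcommand{\cx}{\mathcal X}
\newcommand{\cy}{\mathcal Y}
\newcommand{\cz}{\mathcal Z}
\newcommand{\vx}{\vec{\mathcal X}_0}
\newcommand{\vy}{\vec{\mathcal Y}_0}
\newcommand{\tx}{\mathsf x}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fp}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Spec}{Spec}

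\begin{document}
\title{Classification of split torsion pairs in module categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nicol\'as and Saor\'{\i}n classified the split torsion pairs of modules in which one of the two classes is a TTF-class. We remove that hypothesis. Over any ring, split torsion pairs are parametrized by a splitting of the finitely presented modules, subject to a $\Sigma$-cotorsion condition, and a set of indecomposable $\Sigma$-pure-injective modules. The cotorsion condition reduces to a descending chain condition for countable rings, commutative rings and Artin algebras. It does not for a certain domain of cardinality $\aleph_1$.
\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions about torsion is when the torsion part of every module is a direct summand. For hereditary torsion theories, above all the singular one, it was studied intensively around 1970 (cf.\ \cite{Teply}, \cite{Goodearl}). Split torsion pairs that are not hereditary later became a standard tool in representation theory.

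The question has been answered over every ring when one of the two classes is a torsion torsionfree (TTF) class, that is, consists of the modules annihilated by an idempotent ideal. Jans \cite{Jans} treated the TTF-triples that split on both sides, and Nicol\'as and Saor\'{\i}n \cite{NS} classified those that split on one side. Outside that setting, the closest work we know is that of Reiten and Ringel \cite{RR}. They gave a sufficient condition (F) for a split torsion pair of finite length modules over an Artin algebra to induce a split torsion pair of arbitrary modules. For concealed canonical algebras they also described the torsion pairs cutting the category at a separating tubular family, in terms of the Pr\"ufer and generic modules. Colpi, Mantese and Tonolo \cite{CMT} extended the sufficient condition to cotilting torsion pairs over right noetherian rings.

The goal of this paper is to classify all split torsion pairs over all rings. The answer has the shape found in \cite{RR} for canonical algebras: a split torsion pair is determined by its finitely presented part and by a set of indecomposable $\Sigma$-pure-injective modules. The main point is that splitting forces $\Ext^1(Y,X)=0$, for $X$ torsion, also when $Y$ is a direct limit of finitely presented torsionfree modules. Such a limit may itself be torsion.

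Rings are associative with identity and modules are right modules. We write $\Mod A$ for the category of $A$-modules and $\fp A$ for that of the finitely presented ones. We follow \cite{Stenstrom} for torsion theories and \cite{Prest} for purity.

Section \ref{s:pre} contains definitions and preliminary results. The classification is proved in section \ref{s:arb} (Theorem \ref{main}). In section \ref{s:good} we make it explicit for countable rings, commutative rings and Artin algebras (Theorem \ref{good} and Corollary \ref{comm}). In particular, (F) turns out to be necessary as well as sufficient. We also obtain one splitting criterion that covers these rings and both one-sided cases of \cite{NS} (Theorem \ref{criterion}). In section \ref{s:ex} we show that this criterion fails for general rings (Theorem \ref{counter}).

\section{Split torsion pairs}\label{s:pre}

The torsion radical of a torsion pair $(\cx,\cy)$ in $\Mod A$ is denoted by $\tx$. The pair \emph{splits} if $\tx(M)$ is a direct summand of $M$ for all $M$, equivalently if $\Ext^1_A(\cy,\cx)=0$. For a class $\cz$, the symbols $\cz^\bot$ and ${}^\bot\cz$ denote its $\Hom$-orthogonal classes. We write $\Gen\cz$, $\Add\cz$ and $\vec\cz$ for the classes of quotients of direct sums, of direct sums, and of direct limits of modules in $\cz$.

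The following facts are standard (see \cite[Chapters 4 and 5]{Prest} and \cite[Chapter 6]{GT}). A class is \emph{definable} if it is closed under products, direct limits and pure submodules.

\begin{proposition}\label{facts}
\begin{enumerate}[1)]
\item A module $W$ is $\Sigma$-pure-injective if and only if it has the descending chain condition on the subgroups $\{g(x)\mid g\in\Hom_A(L,W)\}$, with $x\in L\in\fp A$. In that case $W$ is a direct sum of indecomposable pure-injective modules, and each pure submodule of a power of $W$ is a $\Sigma$-pure-injective direct summand.
\item Each module in a definable class embeds purely in a product of indecomposable pure-injective modules of that class.
\item (Auslander) $\Ext^1_A(\varinjlim M_i,W)\cong\varprojlim\Ext^1_A(M_i,W)$ if $W$ is pure-injective.
\item (Eklof) If $M$ is the union of a continuous well-ordered chain of submodules, starting at $0$, whose successive factors $N$ satisfy $\Ext^1_A(N,X)=0$, then $\Ext^1_A(M,X)=0$.
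\end{enumerate}
\end{proposition}

\begin{definition}
A \emph{split pair in $\fp A$} is a pair $(\cx_0,\cy_0)$ with $\cy_0=\cx_0^\bot\cap\fp A$ and $\cx_0={}^\bot\cy_0\cap\fp A$, such that each finitely presented module is the direct sum of a module in $\cx_0$ and a module in $\cy_0$.
\end{definition}

If a torsion pair $(\cx,\cy)$ splits on finitely presented modules, then its \emph{trace} $(\cx\cap\fp A,\cy\cap\fp A)$ is a split pair. In the other direction we have the following (cf.\ \cite[4.4]{CB}).

\begin{lemma}\label{closure}
Let $(\cx_0,\cy_0)$ be a split pair in $\fp A$. Then $(\vx,\vy)$ is a torsion pair, $\vx=\Gen\cx_0$, the class $\vy=\cx_0^\bot$ is definable, and $\Ext^1_A(\cy_0,\vx)=0$.
\end{lemma}
\begin{proof}
Write a module $M$ as a direct limit of finitely presented modules. Their split torsion sequences are functorial. The limit is a pure exact sequence $0\to X\to M\to Y\to0$ with $X\in\vx\subseteq\Gen\cx_0$ and $Y\in\vy\subseteq\cx_0^\bot$. Since $\Hom_A(\Gen\cx_0,\cx_0^\bot)=0$, this gives the torsion pair and the two equalities. The class $\cx_0^\bot$ is clearly definable. An exact sequence $0\to X\to E\to P\to 0$ with $X\in\vx$ and $P\in\cy_0$ is the torsion sequence of $E$. So it is pure, and therefore splits.
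\end{proof}

\begin{definition}
Given a sequence $P_0\xrightarrow{f_0}P_1\xrightarrow{f_1}\cdots$ in $\cy_0$ and a module $Z$, let $H_n(Z)$ be the image of $\Hom_A(P_n,Z)\to\Hom_A(P_0,Z)$. A class $\cz$ \emph{satisfies the chain condition over $\cy_0$} if, for every such sequence, there is an $n$ with $H_m(Z)=H_n(Z)$ for all $m\geq n$ and all $Z\in\cz$.
\end{definition}

The functors $H_n$ commute with direct limits, so the chain condition passes from $\cz$ to $\vec\cz$. The first two parts of the next lemma are the Mittag-Leffler argument of Bazzoni and Herbera \cite{BH}.

\begin{lemma}\label{chain}
Let $(\cx_0,\cy_0)$ be a split pair in $\fp A$ and $\cz$ a class of modules.
\begin{enumerate}[1)]
\item If $\cz$ is closed under direct sums and $\Ext^1_A(\varinjlim P_n,\cz)=0$ for all sequences in $\cy_0$, then $\cz$ satisfies the chain condition over $\cy_0$.
\item If $\cz$ satisfies the chain condition over $\cy_0$ and $\Ext^1_A(\cy_0,\cz)=0$, then $\Ext^1_A(\varinjlim P_n,\cz)=0$ for all sequences in $\cy_0$.
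\item A module $W\in\vy$ satisfying the chain condition over $\cy_0$ is $\Sigma$-pure-injective.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequence $0\to\bigoplus P_n\to\bigoplus P_n\to\varinjlim P_n\to0$ gives an exact sequence
\[
\prod\Hom(P_n,Z)\xrightarrow{\Delta}\prod\Hom(P_n,Z)\to\Ext^1(\varinjlim P_n,Z)\to\prod\Ext^1(P_n,Z),
\]
where $\Delta(h_n)=(h_n-h_{n+1}f_n)$. Let $u_n:P_0\to P_n$ be the composite map.

1) If the condition fails, then for infinitely many $n$ there are $Z_n\in\cz$ and $c_n:P_n\to Z_n$ with $c_nu_n\notin H_{n+1}(Z_n)$. Put $Z_n=0$ and $c_n=0$ for the other $n$. Let $Z=\bigoplus Z_n$, with projections $\pi_n$, and solve $\Delta(h_n)=(c_n)$. Then $h_0=\sum_{i\leq n}c_iu_i+h_{n+1}u_{n+1}$. Since $P_0$ is finitely generated, $\pi_nh_0=0$ for large $n$. For those $n$ we get $c_nu_n=-\pi_nh_{n+1}u_{n+1}\in H_{n+1}(Z_n)$, a contradiction.

2) The chain condition, applied to the tails of the sequence, shows that the inverse system $\Hom(P_n,Z)$ is Mittag-Leffler. Hence $\Delta$ is onto.

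3) Take a descending chain of subgroups as in Proposition \ref{facts}(1), given by elements $x_n\in L_n$. Replacing $L_{n+1}$, recursively, by $(L_n\oplus L_{n+1})/(x_n,-x_{n+1})A$ does not change the subgroups. It yields a sequence $A\to L_0\to L_1\to\cdots$ in which $1$ is mapped to $x_n$. Factoring out the $\cx_0$-parts gives a sequence in $\cy_0$ and does not change the maps into $W$. So the chain stabilizes.
\end{proof}

\begin{question}
Which split pairs in $\fp A$ are traces of split torsion pairs in $\Mod A$, and which split torsion pairs have a given trace?
\end{question}

\section{Split torsion pairs over arbitrary rings}\label{s:arb}

The next lemma uses the tree modules of Cort\'es-Izurdiaga \cite{CI}, which extend a construction of Sl\'avik and Trlifaj, and the counting argument of \cite{BS2} and \cite{CI}. The statement in \cite{CI} has a different closure hypothesis, so we include the proof.

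\begin{lemma}\label{tree}
Let $\cy$ be a torsionfree class and $X$ a module with $\Ext^1_A(\cy,X)=0$. If $M$ is the limit of a well-ordered direct system in $\cy$, then $\Ext^1_A(M,X)=0$.
\end{lemma}
\begin{proof}
We may assume that the system is $(Y_\alpha,f_{\beta\alpha})_{\alpha\leq\beta<\kappa}$, with $\kappa$ an infinite regular cardinal. Choose a strong limit cardinal $\lambda$ of cofinality $\kappa$, greater than $\kappa$, $|X|$ and all $|Y_\alpha|$. Then $\lambda^{<\kappa}=\lambda$ and $\lambda^\kappa=2^\lambda$.

Let $\Pi=\prod_sY_{\operatorname{dom}s}$, where $s$ runs through the functions $\beta\to\lambda$ with $\beta<\kappa$. For $\eta:\kappa\to\lambda$ and $y\in Y_\alpha$, let $[\eta,\alpha,y]\in\Pi$ have coordinate $f_{\beta\alpha}(y)$ at $\eta|_\beta$ for $\alpha\leq\beta<\kappa$, and all other coordinates zero. The finite sums of these elements form a submodule $L$ of $\Pi$, so $L\in\cy$. Let $D$ consist of the elements of $L$ that vanish at all $s$ with $\operatorname{dom}s\geq\gamma$, for some $\gamma<\kappa$. Such an element is determined by $\gamma$ and finitely many triples $(\eta|_\gamma,\alpha,y)$. Hence $|D|\leq\lambda$.

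For each $\eta$, the maps $y\mapsto[\eta,\alpha,y]+D$ are compatible and induce a map $M\to L/D$. Together these give an epimorphism $M^{(2^\lambda)}\to L/D$. It is injective. Indeed, if $\sum_j[\eta_j,\alpha_j,y_j]\in D$ with the $\eta_j$ distinct, then the $\eta_j|_\beta$ are distinct for large $\beta$, so $f_{\beta\alpha_j}(y_j)=0$ for large $\beta$. We obtain an exact sequence
\[
\Hom_A(D,X)\to\Ext^1_A(M,X)^{2^\lambda}\to\Ext^1_A(L,X)=0.
\]
The first term has at most $2^\lambda$ elements, which forces $\Ext^1_A(M,X)=0$.
\end{proof}

The following result passes from well-ordered to arbitrary direct limits, and is the key to the classification.

\begin{theorem}\label{key}
Let $(\cx,\cy)$ be a split torsion pair in $\Mod A$ with trace $(\cx_0,\cy_0)$. Then:
\begin{enumerate}[1)]
\item $\cx$ satisfies the chain condition over $\cy_0$.
\item Every module in $\cx\cap\vy$ is $\Sigma$-pure-injective.
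\item $\Ext^1_A(\vy,\cx)=0$. In particular $(\vx,\vy)$ splits.
\end{enumerate}
\end{theorem}
\begin{proof}
Assertion 1) follows from Lemmas \ref{tree} and \ref{chain}(1), and then 2) follows from Lemma \ref{chain}(3).

For 3), let $M=\varinjlim_{i\in I}P_i$ with $P_i\in\cy_0$, and argue by induction on $|I|$. If $I$ is finite, then $M\in\cy$. Otherwise, by Iwamura's lemma, $I$ is the union of a well-ordered ascending chain of directed subsets $I_\alpha$ of smaller cardinality. Put $M_\alpha=\varinjlim_{i\in I_\alpha}P_i$, so that $\Ext^1_A(M_\alpha,\cx)=0$ by induction. We have an exact sequence
\[
0\to\varinjlim\tx(M_\alpha)\to M\to\varinjlim M_\alpha/\tx(M_\alpha)\to0 .
\]
By Lemma \ref{tree}, $\Ext^1_A(-,\cx)$ vanishes on the right-hand term.

Now put $W=\bigoplus_\alpha\tx(M_\alpha)$. It is a direct summand of $\bigoplus_\alpha M_\alpha$. Therefore $\Ext^1_A(W,\cx)=0$ and $W\in\cx\cap\vy$. By 2), $W$ is $\Sigma$-pure-injective, so the canonical pure epimorphism $W\to\varinjlim\tx(M_\alpha)$ splits. Thus $\Ext^1_A(-,\cx)$ vanishes on the left-hand term too, and hence on $M$. The last claim holds because $\vx\subseteq\cx$.
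\end{proof}

We now describe the traces in terms of $\fp A$. A \emph{$\cy_0$-module} is a contravariant additive functor from $\cy_0$ to abelian groups. It is \emph{flat} if it is a direct limit of representable functors, and \emph{cotorsion} if $\Ext^1$ from flat $\cy_0$-modules into it vanishes. It is \emph{$\Sigma$-cotorsion} if all direct sums of copies of it are cotorsion. For $X\in\Mod A$ put $h_X=\Hom_A(-,X)|_{\cy_0}$.

\begin{definition}
A split pair $(\cx_0,\cy_0)$ in $\fp A$ is \emph{admissible} if the $\cy_0$-module $h=\bigoplus_Qh_Q$ is $\Sigma$-cotorsion, where $Q$ runs through the isomorphism classes of $\cx_0$.
\end{definition}

We use a theorem of \v Saroch and \v S\v tov\'{\i}\v cek \cite{SS}: every module in the smallest definable class containing a $\Sigma$-cotorsion module is $\Sigma$-cotorsion. As stated at the start of their section on general tools, their results hold for modules over small preadditive categories.

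\begin{proposition}\label{admissible}
A split pair $(\cx_0,\cy_0)$ in $\fp A$ is admissible if and only if $(\vx,\vy)$ splits.
\end{proposition}
\begin{proof}
Let $(P_i)$ be a direct system in $\cy_0$ and $X\in\vx$. Apply $\Hom_A(-,X)$ to the standard exact complex
\[
\cdots\to\bigoplus_{i<j<k}P_i\to\bigoplus_{i<j}P_i\to\bigoplus_iP_i\to\varinjlim P_i\to0,
\]
and apply $\Hom(-,h_X)$ to its analogue for the $h_{P_i}$. Since $\Ext^1_A(P_i,X)=0$ by Lemma \ref{closure}, Yoneda's lemma gives
\[
\Ext^1_A(\varinjlim P_i,X)\cong{\varprojlim}^1\Hom_A(P_i,X)\cong\Ext^1_{\cy_0}(\varinjlim h_{P_i},h_X).
\]
So $(\vx,\vy)$ splits if and only if $h_X$ is cotorsion for all $X\in\vx$. Each direct sum of copies of $h$ is such an $h_X$. Conversely, each such $h_X$ is a direct limit of direct summands of $h$, and the quoted theorem applies.
\end{proof}

\begin{definition}
A set $\Omega$ of isomorphism classes of indecomposable pure-injective modules in $\vy$ is \emph{compatible} with $(\cx_0,\cy_0)$ if:
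\begin{enumerate}[i)]
\item $\bigoplus_{W\in\Omega}W$ is $\Sigma$-pure-injective.
\item $\Hom_A(\Omega,\cy_0)=0=\Ext^1_A(\cy_0,\Omega)$.
\item If $N\in\vy$ is indecomposable pure-injective and $\Hom_A(\Omega,N)\neq0$, then $N\in\Omega$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{main}
Let $A$ be any ring. There is a one-to-one correspondence between:
\begin{enumerate}[1)]
\item Split torsion pairs $(\cx,\cy)$ in $\Mod A$.
\item Admissible split pairs $(\cx_0,\cy_0)$ in $\fp A$, together with a compatible set $\Omega$.
\end{enumerate}
It maps $(\cx,\cy)$ to its trace and the set of indecomposable modules in $\cx\cap\vy$. Its inverse is given by
\[
\cx=\{X\oplus W\mid X\in\Gen\cx_0,\ W\in\Add\Omega\},\qquad\cy=(\cx_0\cup\Omega)^\bot .
\]
In particular, the split torsion pairs in $\Mod A$ form a set.
\end{theorem}
\begin{proof}
Let $(\cx,\cy)$ split. Its trace is admissible by Theorem \ref{key} and Proposition \ref{admissible}. By Theorem \ref{key}(2) and Proposition \ref{facts}(1), the indecomposables in $\cx\cap\vy$ form a set $\Omega$ of pure-injective modules, $\cx\cap\vy=\Add\Omega$, and i) holds. Condition ii) holds because $\Omega\subseteq\cx$ and $\cy_0\subseteq\cy$. For $N$ as in iii), $\tx(N)$ is a nonzero direct summand of $N$, so $N\in\Omega$. Since $(\vx,\vy)$ splits, each module in $\cx$ is the direct sum of a module in $\vx$ and one in $\cx\cap\vy$. This proves the displayed formulas, and so the assignment is injective.

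Conversely, take data as in 2), and put $\cy=(\cx_0\cup\Omega)^\bot$ and $\cx={}^\bot\cy$. Then $\cx_0\subseteq\cx$ and, by ii), $\cy_0\subseteq\cy$. So the trace of $(\cx,\cy)$ is $(\cx_0,\cy_0)$. By iii), each indecomposable pure-injective module in $\vy$ lies in $\Omega$ or in $\cy$.

We claim that $\cx\cap\vy=\Add\Omega$. Let $M\in\cx\cap\vy$, and embed it purely in a product of indecomposable pure-injective modules of $\vy$. The components of the embedding in the factors from $\cy$ vanish. Thus $M$ embeds purely in a product of modules of $\Omega$, and it is $\Sigma$-pure-injective by i). Hence $M$ is a direct sum of indecomposable pure-injective modules. These lie in $\cx\cap\vy$, so they belong to $\Omega$. The other inclusion is clear.

For $P\in\cy_0$ the functor $\Ext^1_A(P,-)$ commutes with direct sums, so $\Ext^1_A(\cy_0,\Add\Omega)=0$. The modules in $\Add\Omega$ are pure-injective, so $\Ext^1_A(\vy,\Add\Omega)=0$ by Proposition \ref{facts}(3). By admissibility, $\Ext^1_A(\vy,\vx)=0$, and each module in $\cx$ is the direct sum of one in $\vx$ and one in $\cx\cap\vy=\Add\Omega$. Therefore $\Ext^1_A(\vy,\cx)=0$. As $\cy\subseteq\vy$, the pair $(\cx,\cy)$ splits, and it is mapped to the given data.
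\end{proof}

\section{Split torsion pairs over `good' rings}\label{s:good}

By Theorem \ref{key}, in an admissible pair $\cx_0$ satisfies the chain condition over $\cy_0$. We prove the converse for three classes of rings. The countable case parallels the description of $\Sigma$-cotorsion modules over countable rings by Guil Asensio and Herzog \cite{GH}.

\begin{theorem}\label{good}
Let $A$ be a countable ring, a commutative ring or an Artin algebra. For a split pair $(\cx_0,\cy_0)$ in $\fp A$, the following assertions are equivalent:
\begin{enumerate}[1)]
\item $(\cx_0,\cy_0)$ is admissible.
\item $\cx_0$ satisfies the chain condition over $\cy_0$.
\end{enumerate}
If $A$ is commutative, they are also equivalent to:
\begin{enumerate}[1)]\setcounter{enumi}{2}
\item $\cx_0=\fp eA$ for an idempotent $e\in A$.
\end{enumerate}
If $A$ is an Artin algebra, they are also equivalent to:
\begin{enumerate}
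\item[(F)] If $M\in\vy$ has a finitely generated submodule $M_0$ with $M/M_0\in\vx$, then $M$ is finitely generated.
\end{enumerate}
\end{theorem}
\begin{proof}
We have noted $(1\Rightarrow2)$. In view of Proposition \ref{admissible}, $(3\Rightarrow1)$ is clear and $(\mathrm F\Rightarrow1)$ is \cite[Proposition 1(b)]{RR}.

$(2\Rightarrow1)$ for $A$ countable. Each $M\in\vy$ is the union of a continuous chain of pure submodules with countable successive factors. By purity these factors lie in $\cx_0^\bot$. Each of them is the limit of a sequence in $\fp A$ and hence, after factoring out the $\cx_0$-parts, of a sequence in $\cy_0$. Lemmas \ref{closure} and \ref{chain}(2) and Eklof's lemma give $\Ext^1_A(M,\vx)=0$.

$(2\Rightarrow3)$ for $A$ commutative. The $\cx_0$-part of $A$ is an ideal $eA$ with $e$ idempotent, and $\fp eA\subseteq\cx_0$. Passing to $(1-e)A$, we may assume $A\in\cy_0$, and we must show $\cx_0=0$. Let $Q\in\cx_0$ and let $J=(a_1,\dots,a_r)\subseteq\ann Q$ be its zeroth Fitting ideal. By McCoy's theorem, $\Hom_A(Q,N)=0$ if and only if $\ann_N(J)=0$. Hence $A/J^m\in\cx_0$ for all $m$.

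Put $P_0=A$, $P_{n+1}=P_n^r$ and $f_n(y)=(ya_1,\dots,ya_r)$. Then $H_n(Z)=ZJ^n$. The chain condition, applied to $Z=A/J^{n+1}$, gives $J^n=J^{n+1}$ for some $n\geq1$. So $J^n$ is generated by an idempotent, and $A/J^n$ is a direct summand of $A$. It lies in $\cx_0\cap\cy_0=0$. Thus $J=A$ and $Q=0$.

$(2\Rightarrow\mathrm F)$ for $A$ an Artin algebra. Lengths are taken over the centre of $A$. If (F) fails, there is a strictly ascending chain $M_0\subset M_1\subset\cdots$ in $\cy_0$ with $C_n=M_n/M_0\in\cx_0$. For $Q\in\cx_0$ we have $\Ext^1_A(M_n,Q)=0$, so $\Ext^1_A(C_n,Q)\cong\Hom_A(M_0,Q)/H_n(Q)$, naturally in $Q$. By 2), there is an $N$ such that the functors $\Ext^1_A(C_n,-)$ and $\Ext^1_A(C_N,-)$ are isomorphic on $\cx_0$ for all $n\geq N$.

Let $U\in\cx_0$ be indecomposable, with Auslander--Reiten translate $\tau U$. Suppose first that $\tau U\notin\cy_0$. Then the almost split sequence $0\to\tau U\to E\to U\to0$ lies in $\cx_0$. The kernel of $\Ext^1_A(C,\tau U)\to\Ext^1_A(C,E)$ is $\Hom_A(C,U)/\operatorname{rad}(C,U)$, which is nonzero exactly when $U$ is a direct summand of $C$. So for $n\geq N$, the module $U$ is a summand of $C_n$ only if it is a summand of $C_N$.

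The remaining indecomposables $U,U'\in\cx_0$ satisfy $\Hom_A(U',\tau U)=0$. By Skowro\'nski's lemma \cite{Sk}, a family with this property has at most $\operatorname{rank}K_0(A)$ members. So only finitely many indecomposables $U$ occur in the modules $C_n$. Since $\Hom_A(U,M_n)=0$, the group $\Hom_A(U,C_n)$ embeds in $\Ext^1_A(U,M_0)$. This bounds the multiplicity of $U$ in $C_n$ independently of $n$. Hence the $C_n$ have bounded length, a contradiction.
\end{proof}

The next result gives a single splitting criterion for these rings and for TTF-classes over any ring. In the TTF case it is another form of the classification in \cite{NS}.

\begin{theorem}\label{criterion}
Let $(\cx,\cy)$ be a torsion pair in $\Mod A$ and put $\cy_0=\cy\cap\fp A$. Assume that $A$ is countable, commutative or an Artin algebra, or that $\cx$ or $\cy$ is a TTF-class. Then $(\cx,\cy)$ splits if and only if:
\begin{enumerate}[a)]
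\item $\tx(L)$ is a direct summand of $L$ for every $L\in\fp A$.
\item $\Ext^1_A(\cy_0,\cx)=0$.
\item $\cx$ satisfies the chain condition over $\cy_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are necessary by Theorem \ref{key}. Assume that they hold, and note that $\cy\subseteq\cx_0^\bot=\vy$, where $\cx_0=\cx\cap\fp A$.

For the three classes of rings, $(\vx,\vy)$ splits by Theorem \ref{good}. So a module in $\cx$ is $X\oplus W$ with $X\in\vx$ and $W\in\cx\cap\vy$. By Lemma \ref{chain}(3), $W$ is pure-injective. Then b) and Proposition \ref{facts}(3) give $\Ext^1_A(\vy,X\oplus W)=0$.

Let $\cy=\Mod C$, with $C=A/I$ and $I=I^2$. By a), $C_A$ is projective, so $\cy_0=\fp C$. For $X\in\cx$ and $N\in\cy$ we have $\Ext^i_A(N,X)=\Ext^i_C(N,\ann_X(I))$ for $i=0,1$. The $C$-module $\ann_X(I)$ is FP-injective by b), and pure-injective by c) and Lemma \ref{chain}(3). So it is injective, and $\Ext^1_A(\cy,X)=0$.

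Let $\cx=\Mod B$, with $B=A/I$ and $I=I^2$. Write $A=\tx(A)\oplus\varepsilon A$ with $\varepsilon$ idempotent. For $P\in\cy_0$ we have $\Hom_A(PI,\cx)=0$, so b) implies that $P/PI$ is a projective $B$-module. It is a quotient, hence a summand, of a finite power of $\varepsilon B$. Apply c) to $B\in\cx$ and to sequences of endomorphisms of $\varepsilon A$. This shows that $S=\varepsilon B\varepsilon$ has the descending chain condition on principal left ideals, so it is right perfect. For $Y\in\cy\subseteq\vy$ we have $Y/YI\cong F\otimes_S\varepsilon B$ with $F_S$ flat. Thus $Y/YI$ is projective over $B$. By b), any exact sequence $0\to X\to E\to Y\to0$ with $X\in\cx$ is pure. So $0\to X\to E/EI\to Y/YI\to0$ is exact. It splits, and therefore so does the original sequence.
\end{proof}

Over commutative rings the sets $\Omega$ can also be listed. We use Faith's theorem \cite{Faith}: an injective module is $\Sigma$-injective if and only if the annihilators of its subsets satisfy the ascending chain condition.

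\begin{corollary}\label{comm}
Let $A$ be a commutative ring. There is a one-to-one correspondence between:
\begin{enumerate}[1)]
\item Split torsion pairs in $\Mod A$.
\item Pairs $(e,Z)$, where $e\in A$ is idempotent and $Z\subseteq\Spec(1-e)A$ is a noetherian subspace closed under specialization, such that for each $\p\in Z$ the ring $A_\p$ is a field or a discrete valuation ring and $\{\p\}$ is not both open and closed in $\Spec A$.
\end{enumerate}
The torsion modules are the direct sums of an $eA$-module and copies of the injective hulls $E(A/\p)$, with $\p\in Z$.
\end{corollary}
\begin{proof}
By Theorems \ref{main} and \ref{good}, we may assume $e=0$ and must find the sets $\Omega$ compatible with $(0,\fp A)$. Write $k(\p)$ for the residue field of $A_\p$.

Let $\Omega$ be compatible. The torsion class $\Add\Omega$ consists of modules that are FP-injective and pure-injective, hence injective. By Faith's theorem each $W\in\Omega$ has an associated prime, so $\Omega=\{E(A/\p)\mid\p\in Z\}$ for some $Z$. All ideals of $A_\p$ are annihilators of subsets of $E(A/\p)$, so $A_\p$ is noetherian. Since $E(A/\p)/k(\p)$ is injective, $k(\p)$ has injective dimension at most $1$ over $A_\p$. So $A_\p$ is a field or a discrete valuation ring. Intersections of primes in $Z$ are annihilators of subsets of $\bigoplus_{W\in\Omega}W$, so $Z$ is noetherian. If $\p\subseteq\q$, then $\Hom_A(E(A/\p),E(A/\q))\neq0$, so $Z$ is closed under specialization by iii). If $\{\p\}$ were open and closed, $E(A/\p)$ would be a direct summand of $A$, contrary to ii).

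Conversely, let $Z$ be as in 2) and put $\Omega=\{E(A/\p)\mid\p\in Z\}$. We first show that $\prod_{\p\in Z}E(A/\p)$ is $\Sigma$-injective, which gives i). An annihilator $J$ of a subset of this module is determined by the ideals $JA_\p$, $\p\in Z$. So it suffices to prove, for an ascending chain of ideals $J_n$, that the chains $J_nA_\p$ stabilize uniformly for $\p$ in any closed subset $V$ of $Z$.

We use noetherian induction, and may assume that $V$ is irreducible with more than one point. Then $\q=\bigcap_{\p\in V}\p$ is a prime properly contained in some member of $V$. So $\q$ is minimal, and $\q A_\p=0$ for all $\p\in V$. If all $J_n$ lie in $\q$, we are done. Otherwise some $J_nA_\p$ equals $A_\p$ outside a proper closed subset of $V$, and induction applies.

Next, each quotient of $E(A/\p)$, $\p\in Z$, lies in $\Add\Omega$. This is clear if $\p$ is maximal. If not, then $(A/\p)_\m=A_\m$ is a discrete valuation ring for each maximal $\m\supset\p$. As $\Spec A/\p$ is noetherian, $A/\p$ is a Dedekind domain. The quotients of $E(A/\p)=k(\p)$ are divisible over it, so they are direct sums of copies of $k(\p)$ and of the $E(A/\m)$.

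Hence any nonzero map $E(A/\p)\to N$ exhibits a member of $\Omega$ as a direct summand of $N$. This proves iii). If $N$ were finitely presented, some $E(A/\q)\in\Omega$ would be finitely presented. Then $A_\q$ would be a field and $\q$ maximal, so $A/\q=A_\q$ would be flat and finitely presented, and $\{\q\}$ open and closed. So $\Hom_A(\Omega,\fp A)=0$. The rest of ii) holds by injectivity.
\end{proof}

\section{The chain condition over arbitrary rings}\label{s:ex}

One would like Theorem \ref{criterion} to hold with no assumption on the ring or on the torsion pair. It does not. The example is modelled on the behaviour of $\Sigma$-cotorsion modules over valuation domains (cf.\ \cite{BS1}).

\begin{theorem}\label{counter}
There is an Ore domain $A$ of cardinality $\aleph_1$ whose classical torsion pair $(\cx,\cy)$ has the following properties:
\begin{enumerate}[1)]
\item $\cx$ is generated by finitely presented modules, and conditions a), b) and c) of Theorem \ref{criterion} hold.
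\item $\tx(M)$ is a direct summand of $M$ for every countably generated $M$.
\item The classical torsion pair of every countable elementary subring of $A$ splits.
\item $(\cx,\cy)$ does not split.
\end{enumerate}
\end{theorem}
\begin{proof}
Cozzens \cite{Cozzens} constructed a left and right principal ideal domain $R$, not a division ring, whose simple right modules are injective. For $a\neq0$ the module $R/aR$ has finite length, so it is injective and hence divisible. That is, $R=aR+Rb$ for all nonzero $a,b$.

Let $A$ be any ring elementarily equivalent to $R$. It is a left and right B\'ezout domain, hence Ore, and $A=aA+Ab$ for all nonzero $a,b$. Finitely generated torsionfree modules over such a domain are free. This gives a) and b). The class $\cx$ is generated by the modules $A/aA$ with $a\neq0$.

Each $X\in\cx$ is divisible: if $xa=0$ with $a\neq0$, and $1=ar+sb$, then $x=xsb$. So $\Ext^1_A(A/bA,X)=0$ for all $b$. Since $A$ is coherent and B\'ezout, each finitely presented module has a finite filtration with factors $A/bA$. Hence $X$ is FP-injective. For a sequence in $\cy_0$, the kernels $K_n$ of $P_0\to P_n$ are direct summands of $P_0$, so they stabilize by rank. By FP-injectivity $H_n(X)=\Hom_A(P_0/K_n,X)$. This proves c), and so 1).

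A countably generated torsionfree module is the union of a sequence in $\cy_0$, so 2) follows from Lemma \ref{chain}(2). Assertion 1) also holds for the elementary subrings of $A$, so 3) follows from Theorem \ref{criterion}.

The ring $R$ has arbitrarily long finite chains of nonzero principal right ideals. By the compactness and L\"owenheim--Skolem theorems, we may choose $A$ of cardinality $\aleph_1$ with a strictly ascending chain of nonzero right ideals $a_\alpha A$, $\alpha<\omega_1$. Let $J\in\cy$ be their union, and put
\[
X=\bigoplus_{(\xi,n)\in\omega_1\times\omega}J/a_\xi A\ \subseteq\ \Pi=\prod_{(\xi,n)\in\omega_1\times\omega}J/a_\xi A .
\]
Then $X\in\cx$, and we show that $\Ext^1_A(J,X)\neq0$.

There are injective functions $e_\alpha:\alpha\to\omega$, for $\alpha<\omega_1$, such that $e_\beta|_\alpha$ and $e_\alpha$ differ at only finitely many points whenever $\alpha<\beta$ (see the proof of \cite[Theorem II.5.9]{Kunen}). Define $\varphi_\alpha:a_\alpha A\to\Pi$ as follows. The $(\xi,n)$-coordinate of $\varphi_\alpha(y)$ is $y+a_\xi A$ if $\xi<\alpha$ and $n=e_\alpha(\xi)$, and is $0$ otherwise. If $\alpha<\beta$ and $y\in a_\alpha A$, then $\varphi_\beta(y)-\varphi_\alpha(y)\in X$, because $y\in a_\xi A$ for $\xi\geq\alpha$. So the $\varphi_\alpha$ induce a homomorphism $J\to\Pi/X$.

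If $\Ext^1_A(J,X)=0$, this lifts to $\varphi:J\to\Pi$. As $a_\alpha A$ is cyclic, $\varphi|_{a_\alpha A}$ and $\varphi_\alpha$ differ in only finitely many coordinates. Let $e(\xi)$ be the least $n$ for which the $(\xi,n)$-coordinate of $\varphi(a_{\xi+1})$ is nonzero, or $0$ if there is none. For $\xi<\alpha$, the $(\xi,n)$-coordinate of $\varphi_\alpha(a_{\xi+1})$ is nonzero exactly when $n=e_\alpha(\xi)$. Hence $e|_\alpha$ agrees with $e_\alpha$ at all but finitely many points, for every $\alpha$. But $e:\omega_1\to\omega$ is constant on an infinite subset of some $\alpha<\omega_1$, whereas $e_\alpha$ is injective. This contradiction proves 4).
\end{proof}

\begin{remexa}
\begin{enumerate}[1)]
\item The split torsion pairs of \cite{NS} appear in Theorem \ref{main} as follows. If $\cy$ is a TTF-class, it is closed under direct limits, so $\Omega$ is empty. If $\cx=\Mod A/I$, the proof of Theorem \ref{criterion} shows that $\Omega$ consists of projective $A/I$-modules. The last example of \cite{NS}, where $A$ is the ring of eventually constant sequences over a field and $I$ the ideal of finitely supported ones, is the case $e=0$, $Z=\{I\}$ of Corollary \ref{comm}.

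\item Condition (F) is not necessary beyond Artin algebras, even for noetherian rings. The classical torsion pair of Cozzens' domain $R$ splits, since its torsion modules are injective, but the division ring of fractions of $R$ violates (F).

\item A countable elementary subring of the ring in Theorem \ref{counter} that contains the $a_n$, $n<\omega$, is a B\'ezout domain that is not right noetherian and over which the torsion submodule always splits off.

\item We do not know whether the chain condition implies admissibility over every right noetherian ring.
\end{enumerate}
\end{remexa}

\end{document}
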